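\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\hd}{d_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lipschitz retractions and extensions]{Lipschitz retractions and extensions in uniformly convex metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a metric space $X$, let $X(n)$ be the space of its nonempty subsets with at most $n$ points, metrized by the Hausdorff distance. Ba\v{c}\'ak and Kovalev constructed Lipschitz retractions $X(n)\to X(n-1)$ for Hadamard spaces and asked whether the same can be done in $p$-uniformly convex metric spaces. We show that it cannot, however close the space is to being Hadamard. For every $K<1$ there is a compact $2$-uniformly convex space with constant $K$ which has no Lipschitz retraction $X(n)\to X(k)$ for any $k<n$, no Lipschitz barycenters and no Lipschitz bicombing. We then prove that Ball's extension theorem nevertheless holds, with a dimension-free constant, for maps into every proper $p$-uniformly convex space. For such spaces it yields Lipschitz retractions if $p=2$ and $X$ has Markov type $2$ or finite Nagata dimension. It also determines the best H\"older exponent of a retraction $X(n)\to X(n-1)$ in our examples.
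\end{abstract}

\maketitle

\section{Introduction}
Given a metric space $(X,d)$ and an integer $n\ge1$, the \emph{finite subset space} $X(n)$ consists of the nonempty subsets of $X$ with at most $n$ points and carries the Hausdorff metric $\hd$. These spaces are nested, so one may ask whether $X(k)$ is a Lipschitz retract of $X(n)$ for $k<n$. When $n=2$, this asks for a Lipschitz \emph{mean}, that is, a symmetric map $m\colon X\times X\to X$ with $m(x,x)=x$.

The circle shows that even continuous retractions may fail to exist \cite{aumann,mostovoy}. L.~Kovalev found Lipschitz retractions for Euclidean and Hilbert spaces \cite{kov15,kov16}. M.~Ba\v{c}\'ak and L.~Kovalev \cite{bk} obtained them for Hadamard spaces by means of gradient flows, and closed their paper with several questions. Most of these have since been answered. E.~Akofor and L.~Kovalev \cite{ak} showed that the Lipschitz constants must grow with $n$. Recently L.~Kovalev \cite{kov26} constructed retractions, with improved constants, for all normed spaces and all spaces with a Lipschitz barycenter map, including complete Busemann spaces. The last question of \cite{bk} concerns $p$-uniformly convex metric spaces in the sense of A.~Naor and L.~Silberman \cite{ns}, and to our knowledge it has remained open.

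Our first result (Theorem~\ref{thm:main}) answers it in the negative. Hadamard spaces are the complete $2$-uniformly convex spaces with constant $K=1$, and we find a compact counterexample for every $K<1$. It is $p$-uniformly convex for all $p\ge2$. Since it has no Lipschitz mean, it has no Lipschitz barycenter map, and it is not a Lipschitz retract of any Busemann space or normed space.

Lipschitz barycenters are also a standing hypothesis in nonlinear extension theory. K.~Ball \cite{ball} proved that Lipschitz maps from a subset of a space of Markov type $2$ into a $2$-uniformly convex Banach space extend to the whole space. M.~Mendel and A.~Naor \cite{mn} generalized this to metric targets, assuming a barycenter map that is Lipschitz for a Wasserstein metric. Our second result (Theorem~\ref{thm:ext}) shows that the conclusion holds for every proper $p$-uniformly convex target, although by Theorem~\ref{thm:main} this hypothesis can fail. From it we derive the positive side of the retraction problem (Theorem~\ref{thm:ret}): a compact $p$-uniformly convex space of Markov type $q$ has retractions $X(n)\to X(n-1)$ with H\"older exponent $q/p$. Our examples show that this exponent is optimal for $p=2$ and $1<q<2$.

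The examples are built from small balls in a quadric which encodes a badly complemented subspace of $\ell_q^N$. The subspace goes back to A.~Sobczyk \cite{sob}, and the idea of treating a nonlinear retraction as a linear projection to J.~Lindenstrauss \cite{lin}. The uniform convexity of these balls is a Finsler counterpart of A.~Lytchak's curvature bound for sets of positive reach \cite{lyt}. In the extension theorem we keep the Markov chains of Ball and the martingale argument of Mendel and Naor, but replace their convex duality, which relies on Lipschitz barycenters, by a fixed point argument.

The fixed point argument is the reason why our positive results assume local compactness. We have not been able to remove this assumption.

\section{Preliminaries}
Let $p\ge2$ and $K>0$. A geodesic space $(X,d)$ is \emph{$p$-uniformly convex with constant $K$} if
\begin{equation}\label{eq:uc}
d(z,x_t)^p\le(1-t)d(z,x_0)^p+t\,d(z,x_1)^p-Kt(1-t)d(x_0,x_1)^p
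\end{equation}
for every $z\in X$, every constant speed geodesic $(x_t)_{t\in[0,1]}$ and every $t$; see \cite{ns}, and \cite{ohta} for $p=2$. All our spaces have more than one point, and then the choice $t=\frac12$, $z=x_{1/2}$ shows that $K\le1$. Balls in such a space are convex. We record three further observations.

First, it suffices that any two points be joined by \emph{one} geodesic satisfying \eqref{eq:uc}, because this forces geodesics to be unique. Indeed, if $u\ne v$ were both at distance $t\,d(x_0,x_1)$ from $x_0$ and $(1-t)d(x_0,x_1)$ from $x_1$, then the midpoint of such a geodesic from $u$ to $v$ would be strictly closer to both $x_0$ and $x_1$, which is impossible. In particular, $\ell_2$-products preserve $2$-uniform convexity and its constant. If $X$ is \emph{proper}, meaning that closed balls are compact, uniqueness also implies that $x_t$ depends continuously on $(x_0,x_1,t)$.

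Second, for $p=2$ it suffices to verify \eqref{eq:uc} at $t=\frac12$ for all geodesics. The function $t\mapsto d(z,x_t)^2-Kt^2d(x_0,x_1)^2$ is then continuous and midpoint convex, hence convex.

Third, a $2$-uniformly convex space is $p$-uniformly convex for all $p\ge2$. Raising the midpoint inequality to the power $p/2$ gives
\[
d(z,x_{1/2})^p+(K/4)^{p/2}d(x_0,x_1)^p\le\tfrac12d(z,x_0)^p+\tfrac12d(z,x_1)^p .
\]
Convexity of $d(z,x_t)^p$ on $[0,\frac12]$ and on $[\frac12,1]$ then gives \eqref{eq:uc} with constant $2(K/4)^{p/2}$.

\begin{thm}\label{thm:bcl}
Let $1<q\le2$ and $\kappa=q-1$. In every real or complex $L_q$ space,
\begin{equation}\label{eq:bcl}
\Bigl\|\frac{a+b}2\Bigr\|^2+\kappa\Bigl\|\frac{a-b}2\Bigr\|^2\le\frac{\|a\|^2+\|b\|^2}2 .
\end{equation}
\end{thm}
\begin{proof} See \cite{bcl}.\end{proof}
Inequality \eqref{eq:bcl} clearly passes to $\ell_2$-sums and to quotients.

A metric space $Z$ has \emph{Markov type $q$ with constant $M\ge1$} if
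\[
\E\,d\bigl(g(\eta_j),g(\eta_0)\bigr)^q\le M^qj\,\E\,d\bigl(g(\eta_1),g(\eta_0)\bigr)^q,\qquad j\ge1,
\]
for every stationary reversible Markov chain $(\eta_j)$ on a finite set and every map $g$ from this set to $Z$. Every metric space has Markov type $1$. Hilbert spaces have Markov type $2$ with constant $1$ \cite{ball}. Hence $\R$ has Markov type $q$ for $1\le q\le2$, since the metric $|s-t|^{q/2}$ is Hilbertian. Markov type $q$ is preserved by $\ell_q$-products and by bi-Lipschitz embeddings, and $(Z,d^{q/p})$ has Markov type $p\ge q$ whenever $(Z,d)$ has Markov type $q$.

\begin{thm}\label{thm:mt}
\textup{(i)} For $1<q\le2$, every quotient of a subspace of $\ell_2(\ell_q)$ has Markov type $q$.

\textup{(ii)} If $Z$ has Markov type $q$, so does its quotient by a finite group of isometries.
\end{thm}
\begin{proof}
The spaces in (i) have modulus of smoothness of power type $q$ \cite{figiel}, which implies Markov type $q$ by \cite{npss}. Part (ii) is proved in \cite{zol} by lifting the Markov chain to $Z$.
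\end{proof}

\begin{thm}\label{thm:ls}
Let $X$ be a complete metric space of finite Nagata dimension. Assume that, for some $C$, every $L$-Lipschitz map from a Euclidean sphere to $X$ has a $CL$-Lipschitz extension to the ball. Then there are Lipschitz retractions $X(n)\to X(k)$ for all $n>k\ge1$.
\end{thm}
\begin{proof}
The space $X$ is an absolute Lipschitz retract by \cite[Corollary 1.8]{ls}, and such spaces have the required retractions by \cite{kov26}.
\end{proof}

\section{The nonexistence of Lipschitz retractions}
Fix $1<q<2$ and put $\kappa=q-1$. Let $N\ge2$ be a power of $2$, and let $W$ be the $N\times N$ Walsh matrix, a tensor power of $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. It is symmetric and orthogonal, its entries are $\pm N^{-1/2}$, and its trace is zero. Thus $\Pi=\frac12(I+W)$ is an orthogonal projection of rank $N/2$. We write $\|y\|_s=(\frac1N\sum_i|y_i|^s)^{1/s}$ for $y\in\C^N$, and let $Y$ be $\C^N$ with the norm $\|\cdot\|=\|\cdot\|_q$. Put $V=\Pi Y$ and let $Q\colon Y\to Y/V$ be the quotient map.

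Equip $E_N=\C\times Y\times Y/V$ with the norm given by
\[
\|(t,y,z)\|^2=|t|^2+\min_{Qw=z}\tfrac12\bigl(\|w+y\|^2+\|w-y\|^2\bigr).
\]
In terms of $u=w+y$ and $v=w-y$, this is a quotient of $\C\oplus Y\oplus Y$ with squared norm $|t|^2+\frac12\|u\|^2+\frac12\|v\|^2$. Hence $E_N$ satisfies \eqref{eq:bcl}. Moreover,
\begin{equation}\label{eq:norm}
\max\{|t|,\|y\|,\|z\|\}\le\|(t,y,z)\|\le|t|+\|y\|+\|z\|.
\end{equation}
Our basic object is the quadric
\[
\Sigma=\{(t,y,z)\in E_N\colon Qy=tz\}.
\]
Its slice at $t\ne0$ is a copy of $Y$, whereas its slice at $t=0$ splits as $V\times Y/V$. We shall see that a mean has to send some pairs with $t\neq0$ close to the slice $t=0$, and that it then behaves like a projection of $Y$ onto $V$.

For a Lipschitz curve $\gamma$ on $[0,1]$, put $\en(\gamma)=\int_0^1\|\dot\gamma\|^2$. Let $d$ be the length metric of $\Sigma$, so that $d(x,x')^2$ is the least value of $\en$ over curves in $\Sigma$ from $x$ to $x'$. The minimum is attained because $\Sigma$ is closed, $E_N$ is finite dimensional, and every point is joined to $0$ by the curve $(st,s^2y,sz)$. The norm of $E_N$ was chosen so that chords of $\Sigma$ are almost as long as geodesics.

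\begin{lem}\label{lem:chord}
Let $x_i=(t_i,y_i,z_i)\in\Sigma$ with $|t_i|\le\frac12$ for $i=0,1$, and put $\ell=\|x_1-x_0\|$. Then
\[
\ell^2\le d(x_0,x_1)^2\le\ell^2(1+9\ell^2).
\]
In particular, $d(x_0,x_1)\le2\ell$ if $\ell\le\frac12$.
\end{lem}
\begin{proof}
In the variables $(t,u,v)$, the equation of $\Sigma$ reads $(1-t)Qu=(1+t)Qv$. Choose representatives $(t_i,u_i,v_i)$ with
\[
|t_1-t_0|^2+\tfrac12\|u_1-u_0\|^2+\tfrac12\|v_1-v_0\|^2=\ell^2 .
\]
For $s\in[0,1]$ put $t(s)=(1-s)t_0+st_1$, $a(s)=1-t(s)$, $b(s)=1+t(s)$, and
\[
u(s)=u_0+\frac{s\,a(1)}{a(s)}(u_1-u_0),\qquad v(s)=v_0+\frac{s\,b(1)}{b(s)}(v_1-v_0).
\]
Both $a(s)u(s)$ and $b(s)v(s)$ are affine in $s$. Their images under $Q$ agree at $s=0,1$, hence for all $s$. We have therefore defined a curve in $\Sigma$ from $x_0$ to $x_1$.

The function $\varphi(s)=s\,a(1)/a(s)$ satisfies $\varphi'=(1-s\beta)(1+(1-s)\beta)$, where $\beta=(t_0-t_1)/a(s)$. Since $|\beta|\le2|t_1-t_0|\le2$, we have $|\varphi'-1|\le\frac32|\beta|\le3\ell$. As $\int_0^1\varphi'=1$, it follows that
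\[
\int_0^1|\varphi'|^2=1+\int_0^1|\varphi'-1|^2\le1+9\ell^2 .
\]
The same holds with $b$ in place of $a$, and the upper bound follows. The lower bound is trivial.
\end{proof}

For $0<\rho\le\frac1{10}$, let $X_N=\{x\in\Sigma\colon d(0,x)\le\rho\}$. By Lemma~\ref{lem:chord}, this is a compact space on which $\|x-x'\|\le d(x,x')\le2\|x-x'\|$.

\begin{lem}\label{lem:convex}
For every $0<K<\kappa$ there is $\rho>0$, independent of $N$, such that $(X_N,d)$ is $2$-uniformly convex with constant $K$.
\end{lem}
\begin{proof}
Let $o,x_0,x_1\in X_N$, and let $m$ be any midpoint of $x_0$ and $x_1$ in $(\Sigma,d)$. Put $\bar x=\frac12(x_0+x_1)$ and $\ell=\|x_1-x_0\|$. Inequality \eqref{eq:bcl} for $m-x_0$ and $x_1-m$ gives $\frac14\ell^2+\kappa\|m-\bar x\|^2\le\frac14d(x_0,x_1)^2$. By Lemma~\ref{lem:chord},
\begin{equation}\label{eq:mid}
\|m-\bar x\|\le\tfrac32\kappa^{-1/2}\ell^2 .
\end{equation}

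Let $\gamma_i$ be a constant speed geodesic in $\Sigma$ from $o$ to $x_i$. Put $\bar\gamma=\frac12(\gamma_0+\gamma_1)$, $\delta=\gamma_1-\gamma_0$ and $\Delta=\en(\delta)^{1/2}$. Since $\delta(0)=0$, we have $\ell\le\sup\|\delta\|\le\Delta\le4\rho$. Integrating \eqref{eq:bcl} gives
\begin{equation}\label{eq:avg}
\en(\bar\gamma)\le\tfrac12d(o,x_0)^2+\tfrac12d(o,x_1)^2-\tfrac\kappa4\Delta^2 .
\end{equation}
Along $\bar\gamma$, the expression $Qy-tz$ equals $e=\frac14\delta_t\delta_z$, where $\delta_t$ and $\delta_z$ are the first and third components of $\delta$. Here $e(0)=0$ and $\|\dot e\|\le\frac12\Delta\|\dot\delta\|$ by \eqref{eq:norm}. Let $\sigma\colon Y/V\to Y$ select the preimage of least norm. This map is continuous and preserves norms. The curve $c(s)=\int_0^s\sigma(\dot e)$ satisfies
\[
Qc=e,\qquad\|c(1)\|\le\en(c)^{1/2}\le\tfrac12\Delta^2 .
\]
Thus $\bar\gamma-(0,c,0)$ is a curve in $\Sigma$ from $o$ to $m'=\bar x-(0,c(1),0)$.

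By \eqref{eq:mid}, $\|m-m'\|\le2\kappa^{-1/2}\Delta^2$. Also $\|m\|+\|m'\|\le3\rho+8\rho^2\le\frac12$, so $d(m,m')\le2\|m-m'\|$. Consequently,
\[
d(o,m)\le\en(\bar\gamma)^{1/2}+5\kappa^{-1/2}\Delta^2 .
\]
Square this, and use \eqref{eq:avg} together with $\en(\bar\gamma)^{1/2}\le2\rho$ and $\Delta\le4\rho$:
\[
d(o,m)^2\le\tfrac12d(o,x_0)^2+\tfrac12d(o,x_1)^2-\tfrac14\bigl(\kappa-80\kappa^{-1/2}\rho-1600\kappa^{-1}\rho^2\bigr)\Delta^2 .
\]
Since $\Delta^2\ge\ell^2\ge d(x_0,x_1)^2/(1+36\rho^2)$, this is the midpoint case of \eqref{eq:uc} once $\rho$ is small. Taking $o=0$ shows that $m\in X_N$. Hence $X_N$ contains every geodesic between its points, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:nomean}
Fix $\rho\le\frac1{10}$, $L>0$ and $\frac q2<\alpha\le1$. If $N$ is large enough, there is no mean $m$ on $X_N$ satisfying
\begin{equation}\label{eq:holder}
\|m(x_1,x_2)-m(x_1',x_2')\|\le L\max_{j=1,2}\|x_j-x_j'\|^\alpha .
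\end{equation}
\end{lem}
\begin{proof}
Suppose that such means exist for arbitrarily large $N$. All limits below are taken along these values of $N$. We proceed in four steps.

\textbf{Step 1.} We first define a random pair of points. Let $q'$ be the exponent conjugate to $q$, and let $\Gamma$ be the $L_{q'}$ norm of a standard Gaussian variable. Put $R=\rho/4$ and choose $0<\eps\le\rho/8$, independent of $N$, such that
\begin{equation}\label{eq:eps}
\Gamma L(4\eps)^\alpha\le R/16 .
\end{equation}
Let $D=\{y\in Y\colon\|y\|\le R,\ \|Qy\|\le\eps^2\}$ and let $\Theta\colon Y\to D$ be the radial retraction. It is $2$-Lipschitz in the norm whose unit ball is $D$, hence $(2R/\eps^2)$-Lipschitz in the norm of $Y$. For $|t|=\eps$ and $y\in D$, put
\[
x(t,y)=(t,y,t^{-1}Qy)\in\Sigma .
\]
This point has norm at most $\rho/2$, so it belongs to $X_N$. Note that $\|x(t_1,y)-x(t_2,y)\|\le4\eps$.

Let $\xi,\eta$ be independent standard Gaussian vectors in $\R^N$, and put
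\[
g=\tfrac14(R\,\Pi\xi+\eps^2\eta).
\]
If $\|\xi\|_2,\|\eta\|_2\le2$, then $g\in D$. Hence $\Theta g=g$ with probability tending to $1$. For $|t_1|=|t_2|=\eps$, define functions $\tau,\phi,\zeta$ of $g$ by
\[
(\tau,\phi,\zeta)=m\bigl(x(t_1,\Theta g),x(t_2,\Theta g)\bigr).
\]
They are $\alpha$-H\"older in $g\in Y$, with a constant $L'$ independent of $N,t_1,t_2$. Comparing with the value of $m$ on the diagonal, and using $Q\phi=\tau\zeta$ and $\|\zeta\|\le1$, we get
\begin{equation}\label{eq:phi}
\|\phi-\Theta g\|\le L(4\eps)^\alpha,\qquad\|Q\phi\|\le|\tau| .
\end{equation}

\textbf{Step 2.} The expectation $\bar\tau(t_1,t_2)=\E\tau$ is a continuous symmetric function on the torus $|t_1|=|t_2|=\eps$, and $\bar\tau(t,t)=t$. If it had no zeros, its winding numbers along the two coordinate circles would be equal, so its winding number along the diagonal would be even. But the latter is $1$. (This is the classical reason why the circle has no mean \cite{aumann}.) From now on we fix $t_1,t_2$ with $\E\tau=0$.

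As a function of $(\xi,\eta)$ in the Euclidean space $\R^{2N}$, the variable $\tau$ is $\alpha$-H\"older with constant $\lambda=L'N^{-\alpha/2}$. Since $s^\alpha\le1+s$, inf-convolution shows that its real and imaginary parts are each within $\lambda$ of a $\lambda$-Lipschitz function. The Gaussian Poincar\'e inequality now gives
\begin{equation}\label{eq:tau}
\E|\tau|^2=O(\lambda^2)\to0 .
\end{equation}

\textbf{Step 3.} Write $\langle y,v\rangle=\frac1N\sum_iy_iv_i$. The Gaussian vector $\Pi(R\eta-\eps^2\xi)$ is uncorrelated with $g$, hence independent of $\phi$. Therefore
\begin{equation}\label{eq:stein}
R\,\E\langle\phi,\Pi\eta\rangle=\eps^2\,\E\langle\phi,\Pi\xi\rangle .
\end{equation}
We claim that the right-hand side stays away from zero. Since $\Pi$ has rank $N/2$, we have $\E\langle g,\Pi\xi\rangle=R/8$. Next, $|\langle g-\Theta g,\Pi\xi\rangle|$ is at most $\|g\|_2\|\xi\|_2$, which has bounded second moment, and it vanishes with probability tending to $1$. Thus $\E\langle\Theta g,\Pi\xi\rangle\to R/8$. Each coordinate of $\Pi\xi$ is Gaussian with variance at most $1$, so $\E\|\Pi\xi\|_{q'}^2\le\Gamma^2$. H\"older's inequality, \eqref{eq:phi} and \eqref{eq:eps} yield
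\begin{equation}\label{eq:lower}
\liminf|\E\langle\phi,\Pi\xi\rangle|\ge R/16 .
\end{equation}

\textbf{Step 4.} To estimate the left-hand side of \eqref{eq:stein}, write $\Pi=(I-\Pi)+W$. The vector $(I-\Pi)\eta$ annihilates $V$. By \eqref{eq:phi} and \eqref{eq:tau},
\[
|\E\langle\phi,(I-\Pi)\eta\rangle|\le\E\bigl[\|Q\phi\|\,\|(I-\Pi)\eta\|_{q'}\bigr]\le\Gamma(\E|\tau|^2)^{1/2}\to0 .
\]
Let $\phi^{(i)}$ be the value of $\phi$ when $\eta_i$ is replaced by $0$. It is independent of $\eta_i$, and $\|\phi-\phi^{(i)}\|\le L'(N^{-1/q}|\eta_i|)^\alpha$. Since $|(Wy)_i|\le N^{1/2}\|y\|$ for all $y\in Y$, we obtain
\[
|\E\langle\phi,W\eta\rangle|=\Bigl|\frac1N\sum_{i=1}^N\E\bigl[(W(\phi-\phi^{(i)}))_i\,\eta_i\bigr]\Bigr|\le L'N^{\frac12-\frac\alpha q}\,\E|\eta_1|^{1+\alpha}\to0,
\]
because $\alpha>q/2$. Hence $\E\langle\phi,\Pi\eta\rangle\to0$, which contradicts \eqref{eq:stein} and \eqref{eq:lower}.
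\end{proof}

It remains to assemble the spaces $X_N$ into a single example.

\begin{thm}\label{thm:main}
Let $1<q<2$ and $0<K<q-1$. There is a compact $2$-uniformly convex space $X$ with constant $K$, of Markov type $q$, with the following property. For all integers $n>k\ge1$, no retraction $r\colon X(n)\to X(k)$ is H\"older continuous with an exponent $\alpha>q/2$. In particular, none is Lipschitz.
\end{thm}
\begin{proof}
\textbf{Step 1.} Take $\rho$ from Lemma~\ref{lem:convex} and a sequence $\alpha_j\in(q/2,1]$ tending to $q/2$. Choose $N_j$ so that Lemma~\ref{lem:nomean} applies with exponent $\alpha_j$ and constant $4^j$. Define
\[
X=\prod_{j\ge1}X_{N_j},\qquad d(x,x')^2=\sum_{j\ge1}4^{-j}d(x_j,x_j')^2,
\]
and let $o=(0,0,\dots)$. This space is compact and $2$-uniformly convex with constant $K$. The map $x\mapsto(2^{-j}x_j)_j$ is a bi-Lipschitz embedding into the $\ell_2$-sum of the spaces $E_{N_j}$. Hence $X$ has Markov type $q$ by Theorem~\ref{thm:mt}.

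\textbf{Step 2.} Suppose that $r\colon X(n)\to X(k)$ is an $\alpha$-H\"older retraction with constant $L$, where $\alpha>q/2$. Choose a set $A_0=\{o,w_1,\dots,w_{k-1}\}$ of $k$ points and $\beta>0$ such that these points are at mutual distances at least $5\beta$. Choose $0<\delta\le\beta$ with $L\delta^\alpha\le\beta$. For $x_1,x_2\in B(o,\delta)$, the set
\[
r(\{x_1,x_2,w_1,\dots,w_{k-1}\})
\]
has at most $k$ points and is within Hausdorff distance $\beta$ of $A_0$. So it has exactly one point within distance $\beta$ of each point of $A_0$. Denote the one near $o$ by $m(x_1,x_2)$. Then $m$ is symmetric and $m(x,x)=x$. For two such sets, the point of the second set nearest to $m(x_1,x_2)$ is $m(x_1',x_2')$. Hence
\[
d\bigl(m(x_1,x_2),m(x_1',x_2')\bigr)\le L\max_{i=1,2}d(x_i,x_i')^\alpha .
\]

\textbf{Step 3.} For large $j$, we have $\alpha_j\le\alpha$, and the copy of $X_{N_j}$ through $o$ lies in $B(o,\delta)$. Restrict $m$ to this copy and take the $j$-th coordinate. The result is a mean on $X_{N_j}$ which satisfies \eqref{eq:holder} with exponent $\alpha_j$ and constant $2^{j+1}L$. This contradicts the choice of $N_j$ as soon as $2^{j+1}L\le4^j$.
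\end{proof}

\begin{rem}[Barycenters and bicombings]
Step 3 also shows that $X$ has no Lipschitz mean. It therefore has no barycenter map $b$ that is Lipschitz for a Wasserstein metric, since $b(\frac12\delta_x+\frac12\delta_y)$ would be such a mean.

Nor does $X$ have a Lipschitz bicombing, even a nonsymmetric one. By this we mean a homotopy $m_s\colon X\times X\to X$ between the two projections, consisting of uniformly Lipschitz maps with $m_s(x,x)=x$. Indeed, the proof of Lemma~\ref{lem:nomean} uses symmetry only to find a zero of $\bar\tau$. For a bicombing, the functions $\bar\tau_s$ form a homotopy from $t_1$ to $t_2$ on the torus. These two functions are not homotopic as maps into $\C\setminus\{0\}$, so some $\bar\tau_s$ has a zero, and the rest of the proof applies to $m_s$.
\end{rem}

\section{The existence of Lipschitz extensions and retractions}
Throughout this section, $X$ is a proper $p$-uniformly convex space with constant $K$. We need only \emph{continuous} barycenters.

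Let $y_1,\dots,y_m\in X$, and let $\lambda_1,\dots,\lambda_m$ be positive numbers with sum $1$. Put $g_1=y_1$, and let $g_i$ be the point with parameter $\lambda_i/(\lambda_1+\dots+\lambda_i)$ on the geodesic from $g_{i-1}$ to $y_i$. The point $G(\lambda,y)=g_m$ depends continuously on $(\lambda,y)$, and induction gives
\begin{equation}\label{eq:jensen}
d(z,G(\lambda,y))^p\le\sum_i\lambda_id(z,y_i)^p,\qquad z\in X .
\end{equation}
The next lemma upgrades this to the barycentric inequality of \cite{mn}.

\begin{lem}\label{lem:bary}
Put $c=\frac K4(\frac23)^p$. There is a point $b=b(\lambda,y)$, depending continuously on $(\lambda,y)$, such that
\begin{equation}\label{eq:bary}
d(z,b)^p+c\sum_i\lambda_id(b,y_i)^p\le\sum_i\lambda_id(z,y_i)^p,\qquad z\in X .
\end{equation}
\end{lem}
\begin{proof}
Let $g=G(\lambda,y)$ and $v=\sum_i\lambda_id(g,y_i)^p$. Let $y_i'$ be the midpoint of $g$ and $y_i$, and put $b=G(\lambda,y')$. By \eqref{eq:jensen}, \eqref{eq:uc} and \eqref{eq:jensen} again,
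\[
d(z,b)^p\le\sum_i\lambda_id(z,y_i')^p\le\sum_i\lambda_id(z,y_i)^p-\tfrac K4v .
\]
Moreover $d(g,b)^p\le2^{-p}v$ by \eqref{eq:jensen}. Minkowski's inequality then gives $\sum_i\lambda_id(b,y_i)^p\le(\frac32)^pv$.
\end{proof}

We also need a version of Schauder's theorem, with its usual proof.

\begin{lem}\label{lem:fix}
Let $B\subset X$ be a closed ball and $U$ a finite set. Every continuous map $T\colon B^U\to B^U$ has a fixed point.
\end{lem}
\begin{proof}
Give $B^U$ the $\ell_p$-product metric and apply $G$ coordinatewise, so that \eqref{eq:jensen} still holds. Let $y=(y_1,\dots,y_m)$ be an $\eps/2$-net in $B^U$. For $z\in B^U$, let $\lambda(z)$ be the probability vector proportional to $(\eps-d(z,y_i))_++\beta$. If $\beta>0$ is small, then $\sum_i\lambda_i(z)d(z,y_i)^p\le2\eps^p$ for all $z$. The convex hull of $\lambda(B^U)$ is a compact set of positive probability vectors. By Brouwer's theorem, it contains a fixed point $\mu$ of the map $\mu\mapsto\lambda(T(G(\mu,y)))$. For $z=G(\mu,y)$, inequality \eqref{eq:jensen} gives $d(Tz,z)^p\le2\eps^p$. Let $\eps\to0$ and use compactness.
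\end{proof}

\begin{thm}\label{thm:ext}
Let $X$ be a proper $p$-uniformly convex space with constant $K$, and let $Z$ be a metric space of Markov type $p$ with constant $M$. Then every $L$-Lipschitz map $f$ from a nonempty subset $A\subset Z$ to $X$ has an extension $F\colon Z\to X$ with Lipschitz constant at most $6K^{-1/p}ML$.
\end{thm}
\begin{proof}
After rescaling $Z$, we may assume that $L=1$. Put $L_0=6K^{-1/p}M$. In the first three steps $Z$ is finite and $U=Z\setminus A$ is nonempty.

\textbf{Step 1.} Let $w_{xy}=w_{yx}>0$ be weights on pairs of distinct points of $Z$. Put $w_{xx}=0$, $w_x=\sum_yw_{xy}$ and $P_{xy}=w_{xy}/w_x$. Call an extension $F$ of $f$ \emph{$w$-harmonic} if
\begin{equation}\label{eq:harm}
F(x)=b\bigl((P_{xy})_{y\ne x},(F(y))_{y\ne x}\bigr),\qquad x\in U,
\end{equation}
where the points of $Z$ are listed in a fixed order. We shall prove that every such $F$ satisfies
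\begin{equation}\label{eq:energy}
\sum_{x,y}w_{xy}\,d(F(x),F(y))^p\le L_0^p\sum_{x,y}w_{xy}\,d(x,y)^p .
\end{equation}

Let $(\xi_j)$ be the Markov chain with matrix $P$, and let $T=\min\{j\ge1\colon\xi_j\in A\}$. Write $\mathbf E=\sum_{a\in A}w_a\E_a$, where $\E_a$ refers to the chain started at $a$. The function $\nu(x)=\mathbf E\,\#\{0\le j<T\colon\xi_j=x\}$ equals $w_x$ on $A$ and satisfies $\nu(x)=\sum_y\nu(y)P_{yx}$ on $U$. This system has a unique solution, because $P$ is strictly substochastic on $U$. Hence $\nu(x)=w_x$ for all $x$, and for every function $\psi$,
\begin{equation}\label{eq:occ}
\mathbf E\sum_{j<T}\psi(\xi_j,\xi_{j+1})=\sum_{x,y}w_{xy}\psi(x,y).
\end{equation}

Put $D_j=d(F(\xi_0),F(\xi_j))^p$. On the event $j<T$, and conditionally on $\xi_0,\dots,\xi_j$, the expectation of $D_{j+1}-D_j$ is at least that of $c\,d(F(\xi_j),F(\xi_{j+1}))^p$. For $j\ge1$ this follows from \eqref{eq:harm} and \eqref{eq:bary} with $z=F(\xi_0)$, and for $j=0$ it holds because $c\le1$. Sum over $j$ and use \eqref{eq:occ}. Since $\xi_0,\xi_T\in A$ and $f$ is $1$-Lipschitz, we get
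\begin{equation}\label{eq:mart}
c\sum_{x,y}w_{xy}\,d(F(x),F(y))^p\le\mathbf E\,D_T\le\mathbf E\,d(\xi_0,\xi_T)^p .
\end{equation}

\textbf{Step 2.} Following Ball, we estimate the last quantity by Markov type. For $x\in U$ put $\pi_x=\sum_{a\in A}w_{ax}$, which is the mass of the event $\xi_1=x$ under $\mathbf E$. For small $\theta>0$, let $(\eta_j)$ be the chain on $U$ that moves from $x$ to $y\ne x$ with probability
\[
\frac\theta{1-\theta}\cdot\frac{w_{xy}}{\pi_x}
\]
and otherwise stays at $x$. It is reversible with respect to $\pi$. Let $J$ be independent of this chain, with $\Pr(J=j)=\theta(1-\theta)^j$ for $j\ge0$.

From a state $x$, the odds that $\eta$ is stopped by $J$ rather than moved to $y$ are $\pi_x:w_{xy}$. These are also the odds that $\xi$ enters $A$ rather than moves to $y$. Thus $\eta_J$ given $\eta_0=x$ has the same law as $\xi_{T-1}$ given $\xi_1=x$. Since $\E J=(1-\theta)/\theta$, Markov type gives
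\[
\mathbf E\bigl[d(\xi_1,\xi_{T-1})^p;\,T>1\bigr]=\sum_{x\in U}\pi_x\E_x\,d(\eta_0,\eta_J)^p\le M^p\sum_{x,y\in U}w_{xy}\,d(x,y)^p .
\]
By \eqref{eq:occ}, the first and last steps of the excursions with $T>1$ contribute the sums of $w_{xy}d(x,y)^p$ over $A\times U$ and $U\times A$, respectively. The excursions with $T=1$ contribute the sum over $A\times A$. The triangle inequality therefore yields
\[
\mathbf E\,d(\xi_0,\xi_T)^p\le3^{p-1}M^p\sum_{x,y}w_{xy}\,d(x,y)^p .
\]
Since $3^{p-1}/c\le6^p/K$, this and \eqref{eq:mart} prove \eqref{eq:energy}.

\textbf{Step 3.} We now let the weights depend on the map. Let $B$ be a closed ball containing $f(A)$, and identify $B^U$ with the set of extensions of $f$ with values in $B$. Fix $\beta>0$. For $F\in B^U$ and $x\ne y$, put
\[
u_{xy}=\frac{d(F(x),F(y))^p}{d(x,y)^p},\qquad w_{xy}=\frac{e^{\beta u_{xy}}}{d(x,y)^p}.
\]
With these weights, the right-hand side of \eqref{eq:harm} defines a continuous map of $B^U$ into itself; its values lie in $B$ by \eqref{eq:bary}. Lemma~\ref{lem:fix} provides a fixed point $F$, which is harmonic for its own weights.

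Let $\mu$ be the probability vector on ordered pairs $x\ne y$ that is proportional to $e^{\beta u_{xy}}$. Inequality \eqref{eq:energy} says that $\sum\mu_{xy}u_{xy}\le L_0^p$. On the other hand, the entropy of $\mu$ is at most $2\log|Z|$, so
\[
\beta\sum\mu_{xy}u_{xy}=\log\sum e^{\beta u_{xy}}+\sum\mu_{xy}\log\mu_{xy}\ge\beta\max u_{xy}-2\log|Z| .
\]
Hence $\max u_{xy}\le L_0^p+2\beta^{-1}\log|Z|$. Letting $\beta\to\infty$ and using compactness, we obtain an $L_0$-Lipschitz extension.

\textbf{Step 4.} For general $Z$, fix $a\in A$. For each finite set $S\subset Z$ containing $a$, extend $f|_{A\cap S}$ to an $L_0$-Lipschitz map on $S$. The values of these maps at a point $z$ lie in the compact ball of radius $L_0d(z,a)$ about $f(a)$. By Tychonoff's theorem, they have a pointwise cluster point as $S$ increases. This is the required extension.
\end{proof}

We return to finite subset spaces. As in \cite{kov26}, we use single-linkage distances to decide which points should merge.

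\begin{thm}\label{thm:ret}
Let $X$ be a proper $p$-uniformly convex space and let $n\ge2$.
\begin{enumerate}
\item If $X$ is compact and has Markov type $q\in[1,2]$, there is a retraction $X(n)\to X(n-1)$ which is H\"older continuous with exponent $q/p$.
\item If $p=2$ and $X$ has Markov type $2$ or finite Nagata dimension, there is a Lipschitz retraction $X(n)\to X(n-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
If $p=2$, Theorem~\ref{thm:ext} applies to Euclidean domains, so the case of finite Nagata dimension follows from Theorem~\ref{thm:ls}. In the other cases put $\theta=q/p$, with $q=2$ in (2). Thus either $\theta=1$ or $X$ is bounded. Below, $C$ denotes constants that depend only on $X$, $p$, $q$ and $n$.

\textbf{Step 1.} For $x\in X^n$, put $\delta(x)=\min_{i<j}d(x_i,x_j)$. Let $u_{ij}(x)$ be the least $s$ such that $x_i$ and $x_j$ are joined by a chain in $\{x_1,\dots,x_n\}$ with steps of length at most $s$. These functions are $2$-Lipschitz for the maximum metric on $X^n$, and $d(x_i,x_j)\le n\,u_{ij}(x)$.

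Let $Z$ be the $\ell_q$-product $(X\times\R)^n$ modulo permutations of the $n$ factors. It has Markov type $q$ by Theorem~\ref{thm:mt}, so $(Z,d^\theta)$ has Markov type $p$. Define Lipschitz maps $\Psi_i\colon X^n\to(Z,d)$ by
\[
\Psi_i(x)=\Bigl[\bigl(x_j,\,(u_{ij}(x)-\delta(x))_+\bigr)_{j=1}^n\Bigr].
\]
Relabeling $x$ permutes the points $\Psi_i(x)$. If $d(x_i,x_{i'})=\delta(x)$, then $\max(u_{ij},\delta)=\max(u_{i'j},\delta)$ for all $j$, and so $\Psi_i(x)=\Psi_{i'}(x)$.

\textbf{Step 2.} On the set $\{\Psi_i(x)\colon\delta(x)=0,\ 1\le i\le n\}$, define $f(\Psi_i(x))=x_i$. To see that $f$ is well defined and Lipschitz, suppose that two points $\Psi_i(x)$ and $\Psi_{i'}(x')$ of this set are at distance $\eps$. After relabeling $x'$, we have
\[
d(x_j,x_j')\le\eps,\qquad|u_{ij}(x)-u_{i'j}(x')|\le\eps\qquad\text{for all }j .
\]
Taking $j=i$ gives $u_{i'i}(x')\le\eps$, whence $d(x_i,x_{i'}')\le(n+1)\eps$. Since $\theta=1$ or $X$ is bounded, $f$ is also Lipschitz for the metric $d^\theta$. Extend it to $F\colon(Z,d^\theta)\to X$ by Theorem~\ref{thm:ext}, and put
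\[
r(\{x_1,\dots,x_n\})=\{F(\Psi_i(x))\colon1\le i\le n\}.
\]
This set has at most $n-1$ points, does not depend on the order of the $x_i$, and equals $\{x_1,\dots,x_n\}$ if $\delta(x)=0$. Thus $r$ is a well-defined retraction. Writing $A=\{x_1,\dots,x_n\}$ and $A'=\{x_1',\dots,x_n'\}$, we have
\begin{equation}\label{eq:labeled}
\hd(r(A),r(A'))\le C\max_jd(x_j,x_j')^\theta .
\end{equation}

\textbf{Step 3.} We pass to the Hausdorff metric as in \cite{kov16,bk}. Let $\eps=\hd(A,A')$. If $\delta(x)>2\eps$ or $\delta(x')>2\eps$, the two sets can be labeled so that $d(x_j,x_j')\le\eps$ for all $j$, and \eqref{eq:labeled} applies. Otherwise, apply \eqref{eq:labeled} to $x$ and the tuple obtained by moving one point of a closest pair onto the other. This gives $\hd(r(A),A)\le C\eps^\theta+2\eps$, and likewise for $A'$. In both cases $\hd(r(A),r(A'))\le C\eps^\theta$.
\end{proof}

\begin{rem}[Sharpness]
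For the space of Theorem~\ref{thm:main}, Theorem~\ref{thm:ret} gives a retraction $X(n)\to X(n-1)$ with H\"older exponent exactly $q/2$, and no larger exponent is possible. In particular, Markov type $2$ cannot be replaced by any smaller Markov type in Theorem~\ref{thm:ret}(2). Also, by Lemmas~\ref{lem:convex} and~\ref{lem:nomean}, the Lipschitz constant in the case of finite Nagata dimension cannot be bounded in terms of $K$ and $n$ alone.
\end{rem}

\begin{rem}[Open questions]
Three problems are left unresolved. Does Theorem~\ref{thm:ext} hold for complete targets that are not locally compact? Do proper $p$-uniformly convex spaces of finite Nagata dimension admit Lipschitz retractions when $p>2$? Finally, let $\alpha(K)$ be the supremum of the H\"older exponents that can be achieved by retractions $X(2)\to X$ in every compact $2$-uniformly convex space with constant $K$. Since every metric space has Markov type $1$, Theorems~\ref{thm:main} and~\ref{thm:ret} give
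\[
\tfrac12\le\alpha(K)\le\tfrac12(1+K).
\]
Does $\alpha(K)$ tend to $1$ as $K\to1$?
\end{rem}

\end{document}
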